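\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\def\Z{\mathbb{Z}} \def\R{\mathbb{R}} \def\C{\mathbb{C}}
\def\om{\omega} \def\delbar{\overline{\partial}}
\def\A{\mathcal{A}} \def\CC{\mathcal{C}} \def\OO{\mathcal{O}}
\def\x{\mathbf{x}} \def\JJ{\mathbf{J}}
\def\ev{\mathrm{ev}} \def\Fix{\mathrm{Fix}} \def\len{\mathrm{length}}
\def\la{\langle} \def\ra{\rangle}

\begin{document}

\title{Lagrangian circle actions: arbitrary weights and lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $L$ be a monotone Lagrangian preserved by the subgroup of order $k$ of a Hamiltonian circle action. We compute the leading term of the Lagrangian Seidel element of $1/k$ of a turn, with no assumption on the weights or on the position of $L$. When $L$ is the fixed locus of an anti-symplectic involution reversing the action, we compute all the terms for the half turn: the Lagrangian Seidel element is the real part of an equivariant absolute Seidel element. For conjugation manifolds this yields a degree halving isomorphism of quantum homology rings which matches the Seidel elements. We apply these results to the Lagrangian Hofer length. We also show that the leading term can vanish, and the Lagrangian loop be contractible, even for a semifree action both of whose extrema meet a wide Lagrangian.
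\end{abstract}

\section{Introduction}

Let $(M^{2n},\om)$ be a closed connected symplectic manifold and $L\subset M$ a closed connected Lagrangian. We always assume that $L$ is \emph{monotone}: the Maslov index $\mu$ satisfies $\om=\lambda\mu$ on $\pi_2(M,L)$ for some $\lambda>0$, and the minimal Maslov number $N_L$ is at least $2$. Homology has $\Z_2$ coefficients and is identified with cohomology by Poincar\'e duality.

A Hamiltonian isotopy $\gamma$ with $\gamma_0=id$ and $\gamma_1(L)=L$ carries $L$ around an exact Lagrangian loop. It determines an invertible element $S_L(\gamma)$ of the quantum homology of $L$, the \emph{Lagrangian Seidel element} \cite{HL,HLL}. Hyvrier \cite[Theorem 1.3]{Hy} computed its leading term when $\gamma$ is one half of a circle action, under two assumptions on the maximal fixed component $F_{max}$:
\begin{itemize}
\item[(A1)] the action is semifree near $F_{max}$;
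\item[(A2)] $L$ meets $F_{max}$ cleanly, in a Lagrangian submanifold of $F_{max}$.
\end{itemize}
He also showed that the other terms vanish if $F_{max}$ has codimension two. His theorem is a relative version of a result of McDuff and Tolman \cite{MT}. It determines the Seidel elements of real Lagrangians in monotone toric manifolds, whose quantum homology was computed by Haug \cite{Ha}.

We remove (A1) and (A2), and allow any fraction $1/k$ of a turn. We then compute all the lower order terms for real Lagrangians, toric or not.

\subsection*{Formulation of the main results}
Let $\Lambda_L=\Z_2[q,q^{-1}]$ with $|q|=1$. The quantum homology $QH(L;\Lambda_L)$ is the homology of the pearl complex \cite{BC1,BC2}, whose differential $d_Q=d_0+d_1q^{-N_L}+\cdots$ deforms the Morse differential $d_0$. One calls $L$ \emph{wide} if $QH(L;\Lambda_L)\cong H_*(L)\otimes\Lambda_L$. We write
$$S_L(\gamma)=a\otimes q^{-j}+\text{lower order terms}$$
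if $S_L(\gamma)$ is represented by a pearl cycle $\sum_{i\geq j}s_iq^{-i}$ in which the Morse cycle $s_j$ represents $a\in H_{n+j}(L)$. If $j\notin\Z$, it is understood that $a=0$. The term $a$ \emph{survives} if no representative involves only exponents $i>j$. A non-zero $a$ survives if $L$ is wide, since the spectral sequence of the filtration by powers of $q$ then degenerates. It also survives if $\deg a<N_L-1$, since $d_1,d_2,\dots$ raise the Morse index by at least $N_L-1$.

Let $\psi_t$, $t\in\R/\Z$, be a Hamiltonian circle action with moment map $K$. The normal bundle of $F_{max}$ splits as $\bigoplus_{m\geq1}\nu_m$, where $\psi_t$ acts on $\nu_m$ by $e^{-2\pi imt}$. The sum of the weights is $w_{max}=-\sum_m m\,\mathrm{rk}_\C\,\nu_m$. Suppose that $\phi=\psi_{1/k}$ preserves $L$, for some $k\geq1$. Let $Y$ be the component of $\Fix(\phi)$ containing $F_{max}$, and put $L_Y=L\cap Y$. Define
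$$\OO=\bigoplus_{m\geq 1}\nu_m^{\oplus(\lceil m/k\rceil-1)},\qquad
a_{max}=\iota^L_!\Big(\big(\iota^F_!\,c_{top}(\OO)\big)\big|_{L_Y}\Big)\in H_*(L).$$
Here $\iota^F:F_{max}\to Y$ and $\iota^L:L_Y\to L$ are the inclusions, and the subscript $!$ denotes push-forward.

\begin{theorem}\label{leading}
Let $\psi$ be any Hamiltonian circle action with $\psi_{1/k}(L)=L$, and let $\gamma_t=\psi_{t/k}$. Then
$$S_L(\gamma)=a_{max}\otimes q^{-2w_{max}/k}+\text{lower order terms}.$$
If $L_Y\neq\emptyset$, the exponents which occur are congruent to $-2w_{max}/k$ modulo $N_L$. If moreover $2|w_{max}|<kN_L$, all lower order terms vanish.
\end{theorem}

\begin{rem}\label{clean}
The set $L_Y$ is always a Lagrangian submanifold of $Y$, possibly empty. Indeed, it is a union of components of $\Fix(\phi|_L)$, and for an invariant compatible $J$ the splitting $T_xM=T_xL\oplus JT_xL$ is preserved by $d\phi$. If $\nu_m=0$ for all $m\geq k$, then $Y=F_{max}$, $\OO=0$ and $a_{max}=[L\cap F_{max}]$. The case $k=2$ of this is Hyvrier's theorem. In particular (A2) follows from (A1) as soon as $L$ meets $F_{max}$.
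\end{rem}

Now suppose that $L=\Fix(\tau)$ for an anti-symplectic involution $\tau$, and let $G=\{1,\tau\}$. Then $H^*_G(L)=H^*(L)[h]$, with $h$ of degree one. Let $\CC^m(M)$ be the set of classes $a\in H^{2m}_G(M)$ whose restriction to $L$ has the form
\begin{equation}\label{conj}
a|_L=\kappa(a)\,h^m+\text{lower powers of }h,\qquad \kappa(a)\in H^m(L).
\end{equation}
We call $\kappa(a)$ the \emph{real part} of $a$, and write $\rho(a)\in H^{2m}(M)$ for the underlying ordinary class. For example, a $\tau$-invariant complex submanifold defines a class in $\CC^*(M)$, whose real part is the class of its real locus. Put $\Lambda_M=\Z_2[Q,Q^{-1}]$ with $|Q|=2$, and extend $\kappa$ and $\rho$ by $\kappa(Q)=q$ and $\rho(Q)=Q$.

If $\gamma_1$ commutes with $\tau$, then $\hat\gamma_t=\gamma_t\tau\gamma_t^{-1}\tau$ is a Hamiltonian loop. The main example is $\gamma_t=\psi_{t/2}$ for a circle action which is \emph{reversed} by $\tau$, meaning that $\tau\psi_t\tau=\psi_{-t}$. In that case $\hat\gamma=\psi$. The absolute Seidel element $S(\hat\gamma)\in QH(M;\Lambda_M)$ has a natural lift $S_G(\gamma)\in H^*_G(M)\otimes\Lambda_M$, and the quantum product lifts as well. Both lifts are defined in Section \ref{equivariant} by counting closed curves only.

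\begin{theorem}\label{real}
Let $L=\Fix(\tau)$. There is a canonical isomorphism $QH(L;\Lambda_L)\cong H_*(L)\otimes\Lambda_L$ with the following properties.
\begin{itemize}
\item[(i)] For every Hamiltonian isotopy $\gamma$ with $\gamma_0=id$ and $\gamma_1\tau=\tau\gamma_1$, the class $S_G(\gamma)$ lies in $\CC^*(M)\otimes\Lambda_M$, and
$$S_L(\gamma)=\kappa\big(S_G(\gamma)\big),\qquad S(\hat\gamma)=\rho\big(S_G(\gamma)\big).$$
\item[(ii)] For all $a\in\CC^*(M)$ one has $\la S_L(\gamma),\kappa(a)\ra=\la S(\hat\gamma),\rho(a)\ra|_{Q=q}$. So if $\kappa$ is onto, the ordinary Seidel element $S(\hat\gamma)$ determines every term of $S_L(\gamma)$.
\item[(iii)] $\CC^*(M)\otimes\Lambda_M$ is closed under the equivariant quantum product, and $\kappa$ and $\rho$ carry this product to those of $QH(L;\Lambda_L)$ and $QH(M;\Lambda_M)$.
\end{itemize}
\end{theorem}

The answer is simplest for the \emph{conjugation spaces} of Hausmann, Holm and Puppe \cite{HHP}, which come with a degree halving isomorphism $\kappa_0:H^{2*}(M)\to H^*(L)$. They include toric manifolds, coadjoint orbits with the Chevalley involution, and all closed manifolds with a reversed Hamiltonian torus action whose fixed points are isolated and real.

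\begin{cor}\label{conjugation}
Let $(M,\om,\tau)$ be a monotone conjugation space with minimal Chern number at least $2$. Then $\kappa_0$, extended by $Q\mapsto q$, is a ring isomorphism $QH_{2*}(M;\Lambda_M)\to QH_*(L;\Lambda_L)$. For every circle action $\psi$ reversed by $\tau$, the half turn $\gamma$ satisfies
$$S_L(\gamma)=\kappa_0\big(S(\psi)\big).$$
\end{cor}

The toric case of the corollary is due to Haug \cite{Ha} and Hyvrier \cite{Hy}.

The Lagrangian Hofer length \cite{AS} of a path generated by $H_t$ is
$$\len(\gamma)=\int_0^1\Big(\max_{\gamma_t(L)}H_t-\min_{\gamma_t(L)}H_t\Big)dt.$$
Let $a_{min}$ be the class $a_{max}$ of the inverse action $\psi_{-t}$.

\begin{theorem}\label{hofer}
In the setting of Theorem \ref{leading}, suppose that $a_{max}$ and $a_{min}$ survive. Then $\gamma$ has length $(\max K-\min K)/k$, and this is minimal in its homotopy class with fixed endpoints. The hypothesis holds in each of the following cases:
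\begin{itemize}
\item[(a)] $F_{max}$ and $F_{min}$ are points of $L$ at which all weights have absolute value less than $k$;
\item[(b)] $L=\Fix(\tau)$, $k=2$, and the action is reversed by $\tau$ and semifree near $F_{max}$ and $F_{min}$.
\end{itemize}
\end{theorem}

One would like the leading term to survive whenever (A1) and (A2) hold, as it does in the absolute case. This is false.

\begin{prop}\label{counter}
There is a semifree circle action on $\C P^{15}$ whose half turn $\gamma$ preserves the wide monotone Lagrangian $L=PU(4)$ and satisfies (A1) and (A2) at both extrema, such that $\gamma$ is homotopic with fixed endpoints to a path which preserves $L$ at all times. In particular $S_L(\gamma)=[L]$, $a_{max}=0$, and $\gamma$ does not minimize length.
\end{prop}

So Theorem 1.5 of \cite{Hy} (in the numbering and wording of the arXiv version) needs an additional hypothesis, as does the non-contractibility statement preceding it. Theorem \ref{hofer} supplies one. For Lagrangians which are not real, we do not compute the lower order terms outside the range given in Theorem \ref{leading}. We also do not treat non-monotone Lagrangians or other coefficients.

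Several ideas come from earlier work. The energy estimate at the maximum and the obstruction bundle in the absolute case are in \cite{MT}, and the proof of Theorem \ref{hofer} follows the method of \cite{AS}. The cancellation of conjugate discs, and the resulting wideness of real Lagrangians, go back to Oh \cite{Oh}, Fukaya--Oh--Ohta--Ono \cite{FOOO} and Haug \cite{Ha}. Condition \eqref{conj} is the equivariant form of the Borel--Haefliger class \cite{BH}; see \cite{HHP,vH,BW}. Equivariant closed Floer theory for $\tau$ is the main tool in the recent proof of the Arnold--Givental conjecture \cite{BSWX}, where it gives a rank estimate.

Section 2 describes the Hamiltonian fibrations that we need, and Section 3 the relative and equivariant Seidel elements. Theorems \ref{leading}, \ref{real} and \ref{hofer} are proved in Section 4. Section 5 contains the proofs of Corollary \ref{conjugation} and Proposition \ref{counter}, and some examples.

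\section{Hamiltonian fibrations}

\subsection{The fibration associated to a path}
Our convention is $\om(X_H,\cdot)=-dH$. On the unit disc $D$ we use the coordinates $z=e^{2\pi(s+it)}$, $s\leq0$. To a path $\gamma$ generated by $H_t$ we associate
$$P_\gamma=D\times M,\qquad N=\{(e^{2\pi it},x)\mid x\in\gamma_t(L)\}.$$
Unless $\gamma$ is part of a circle action, we first reparametrize it to be stationary near its ends. Fix a non-decreasing function $\beta(s)$, equal to $0$ near $-\infty$ and to $1$ near $0$. The connection form $\om-d(\beta H_t\,dt)$ vanishes on $N$. This remains true if $H_t$ is changed without changing its values on $\gamma_t(L)$.

A \emph{section} is a map $u:D\to M$ with $u(e^{2\pi it})\in\gamma_t(L)$. It has a vertical Maslov index $\mu_v(u)$ and an area
$$\A(u)=\int_Du^*\om-\int_0^1H_t\big(u(e^{2\pi it})\big)\,dt,$$
and both are homotopy invariant. Two sections differ by an element of $\pi_2(M,L)$ \cite{HLL}. Hence $\mu_v$ is constant modulo $N_L$, and the number
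$$c(H)=\A(u)-\lambda\mu_v(u)$$
does not depend on $u$.

\begin{lem}\label{area}
Let $\gamma_t=\psi_{t/k}$, $H=K/k$ and $\max K=0$. Put $j_0=2w_{max}/k$. Then every section satisfies $\A(u)=\lambda(\mu_v(u)-j_0)$. If $L_Y\neq\emptyset$, there is a section with $\mu_v=j_0$.
\end{lem}

\begin{proof}
After a homotopy, $u$ is equal to a point $x\in F_{max}$ near $0$. Then
$$v(re^{2\pi it})=\psi_{-t}\,u(r^ke^{2\pi ikt})$$
is a disc with boundary on $L$. Since $K(x)=0$, Stokes' theorem gives $\om(v)=k\A(u)$. Transport by $d\psi_{-t}$ a trivialization along $u(z^k)$ which is constant near $0$. The result is a trivialization of $v^*TM$ away from $0$. It differs from one which extends over $0$ by the loop $d\psi_{-t}(x)$, of Maslov index $-2w_{max}$. So $\mu(v)=k\mu_v(u)-2w_{max}$, and monotonicity gives the formula.

If $L_Y\neq\emptyset$, let $p(r)$ be a path in $Y$ from $F_{max}$ to $L_Y$, constant near $r=0$. Then $u(re^{2\pi it})=\psi_{t/k}\,p(r)$ is a section. The corresponding disc $v$ factors through the path, so $\mu(v)=0$.
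\end{proof}

\subsection{The doubling procedure}
Suppose that $L=\Fix(\tau)$ and $\gamma_1\tau=\tau\gamma_1$. Let $D^-$ be the disc with the opposite orientation. Glue $D^-\times M$ to $D\times M$ by
$$(e^{2\pi it},y)_-\sim(e^{2\pi it},\hat\gamma_t(y))_+ .$$
This gives the Hamiltonian fibration $\hat P\to S^2$ of the loop $\hat\gamma$. The map $(z,x)_\pm\mapsto(z,\tau x)_\mp$ is a well defined involution $\hat\tau$ of $\hat P$, covering the reflection $c$ in the equator. On the fibre over $(e^{2\pi it})_+$ it is $\gamma_t\tau\gamma_t^{-1}$, so its fixed set is $N$. The connection on $P_\gamma$ and its mirror image glue smoothly, because near the equator both have the paths $t\mapsto(\gamma_t(x))_+$ as horizontal curves.

The \emph{conjugate} of a section $u$ of $\hat P$ is $\bar u=\hat\tau\circ u\circ c$, and $u$ is \emph{real} if $u=\bar u$. Real sections are the doubles of sections of $(P_\gamma,N)$. The vertical Chern number $c_v$ of the double equals $\mu_v$ of its half.

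\section{Lagrangian Seidel elements}

\subsection{Holomorphic sections}
A connection and a family $J_z$ of $\om$-compatible almost complex structures determine a fibered almost complex structure $\JJ$. For the connection above, a section is holomorphic if
$$\partial_su+J_z(\partial_tu-\beta X_{H_t})=0.$$
Integration by parts then gives
\begin{equation}\label{energy}
\A(u)=\int|\partial_su|^2\,ds\,dt-\int\beta'(s)H_t(u)\,ds\,dt\ \geq\ -\int_0^1\max_MH_t\,dt.
\end{equation}
For generic data, the holomorphic sections with $\mu_v=j$ form a manifold of dimension $n+j$. By monotonicity, every non-constant holomorphic disc has $\mu\geq2$, and every non-constant holomorphic sphere has $c_1\geq1$.

\subsection{The relative Seidel element}\label{pearls}
\emph{Pearl data} consist of a Morse--Smale pair $(f,g)$ on $L$ and a compatible $J$. Let $\Phi_t$ be the negative gradient flow, and let $W(x)$ be the unstable manifold of a critical point $x$, of dimension $|x|$.

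A \emph{leg} from $x$ is a string $(v_1,t_1,\dots,v_l,t_l)$. The $v_i$ are non-constant $J$-discs with boundary on $L$, taken modulo automorphisms fixing $\pm1$. The times $t_i$ are positive, and
$$v_1(-1)\in W(x),\qquad v_{i+1}(-1)=\Phi_{t_i}v_i(1).$$
The \emph{tip} of the leg is $\Phi_{t_l}v_l(1)$. For $l=0$, a leg is a point of $W(x)$, and it is its own tip. Legs of total Maslov index $d$ have virtual dimension $|x|+d$. A \emph{pearl trajectory} from $x$ to $y$ is a string whose last flow line converges to $y$; these have virtual dimension $|x|-|y|+d-1$, and the rigid ones define $d_Q$. In Gromov limits there also appear \emph{degenerate} strings, which have bubbles, broken flow lines, or flow lines of length zero.

Mark points $z_1=1,\dots,z_r$ on $\partial D$. We only use $r=1$, and $r=2,3$ with $\gamma$ constant. Give each $z_i$ its own pearl data $(f_i,g_i,J_i)$, and take $J_{z_i}=J_i$. Write $\ev(u)=(u(z_1),\dots,u(z_r))$. For a tuple $\x=(x_1,\dots,x_r)$ of critical points put $W(\x)=\prod W(x_i)$ and $|\x|=\sum|x_i|$. Given $j\in\Z$, set
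$$e=(r-1)n-j.$$
A \emph{pearly tree} consists of a holomorphic section $u$, its \emph{core}, and of a leg from each $x_i$ with tip $u(z_i)$. For $|\x|=e$, let $n_j(\x)\in\Z_2$ be the number of pearly trees of total Maslov index $j$.

Regard $x_r$ as an output, that is, as a generator of the pearl complex of $-f_r$. We use the following standard facts \cite{BC1,BC2,HL,HLL,CC}. For generic data, $\sum_jn_jq^{-j}$ is a chain map, and its effect on homology does not depend on the data.
\begin{itemize}
\item For $r=1$ it is a cycle representing $S_L(\gamma)$. This class depends only on the homotopy class of $\gamma$ with fixed endpoints.
\item For $r=2$ it induces the canonical isomorphism between the homologies of two pearl complexes.
\item For $r=3$ it induces the quantum product.
\end{itemize}
(In \cite{BC1} the product is defined with an unperturbed core. The usual cobordism argument shows that perturbing the core changes it by a chain homotopy.)

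\subsection{The equivariant Seidel element}\label{equivariant}
Let $L=\Fix(\tau)$, and consider $\hat P$ with the marked points $z_i$ on the equator. Choose fibered almost complex structures $\JJ_\theta$, for $\theta\in S^\ell$, with $\JJ_{-\theta}=-\hat\tau^*\JJ_\theta$. Consider the pairs $(\theta,u)$ in which $u$ is a $\JJ_\theta$-holomorphic section with $c_v=j$, modulo $(\theta,u)\sim(-\theta,\bar u)$. They map to $S^\ell\times_GM^r$ by evaluation.

The action on $S^\ell$ is free, so the theory of \cite[Chapter 8]{MS} applies with parameters in $\R P^\ell$. For a generic family we obtain a pseudocycle of codimension $2e$. Its class is independent of the family and compatible with increasing $\ell$. It therefore defines
$$\Gamma_j\in H_G^{2e}(M^r).$$
Taking $\ell=0$ shows that $\rho(\Gamma_j)$ is the usual Gromov--Witten class of sections. For $r=1$ we set
$$S_G(\gamma)=\sum_j\Gamma_j\,Q^{-j},$$
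so that $\rho(S_G(\gamma))=S(\hat\gamma)$. For $r=3$ and $\gamma$ constant we define the \emph{equivariant quantum product}
$$a*b=\sum_jp_{3!}\big(\Gamma_j\cup p_1^*a\cup p_2^*b\big)\,Q^{-j},$$
where the $p_i$ are the projections. The map $\rho$ carries it to the usual quantum product.

Define $\CC^*(M^r)$ and $\kappa$ by \eqref{conj}, with $L^r$ in place of $L$. This is a ring under the cup product, and $\kappa$ and $\rho$ are ring homomorphisms.

\begin{lem}\label{push}
Pull-back and push-forward along a projection $p:M^r\to M^{r'}$, $0\leq r'\leq r$, preserve $\CC^*$ and commute with $\kappa$ and $\rho$.
\end{lem}

\begin{proof}
Only the assertion about push-forward and $\kappa$ needs proof. Let $d=(r-r')n$, and let $p^L:L^r\to L^{r'}$ be the projection. The normal bundle of $L^{r-r'}$ in $M^{r-r'}$ has equivariant Euler class $\varepsilon=h^d+w_1h^{d-1}+\cdots$. For $a\in\CC^m(M^r)$, the localization formula gives
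$$(p_!a)|_{L^{r'}}=p^L_!\big(a|_{L^r}\,\varepsilon^{-1}\big)=p^L_!(\kappa(a))\,h^{m-d}+\text{lower powers of }h.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{leading}, \ref{real} and \ref{hofer}}

\subsection{Proof of Theorem \ref{leading}}
Write $F=F_{max}$ and normalize $\max K=0$.

We first arrange that $F$ is transverse to $L_Y$ in $Y$. A small Hamiltonian isotopy of $Y$ achieves this. Extend its Hamiltonian to $M$ and average over the group generated by $\phi$. We get an isotopy $\chi_s$ of $M$ which commutes with $\phi$ and extends the given one. The paths $\chi_s\gamma\chi_s^{-1}$ all have the same endpoints. So replacing $\psi$ by $\chi_1\psi\chi_1^{-1}$ changes neither $S_L(\gamma)$ nor $a_{max}$. From now on, then,
$$Z=L\cap F=L_Y\cap F$$
is a closed manifold, cut out transversally in $Y$, and $a_{max}$ is the image in $H_*(L)$ of $c_{top}(\OO)\cap[Z]$.

Take $H=K/k$ and $J_z=J$, with $J$ invariant under the circle.

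\begin{lem}\label{minimal}
There are no holomorphic sections with $\mu_v<j_0$. Those with $\mu_v=j_0$ are the constant maps to $Z$.
\end{lem}

\begin{proof}
Since $H\leq0$, equation \eqref{energy} gives $\A(u)\geq0$. Equality holds exactly when $\partial_su=0$ and $K(u)=0$, that is, when $u$ is a constant in $Z$. Now apply Lemma \ref{area}.
\end{proof}

\begin{prop}\label{obstruction}
At $x\in Z$ the linearized operator has kernel $T_xZ$. Its cokernels form a bundle isomorphic to $\OO|_Z$.
\end{prop}

\begin{proof}
Put $V=T_xM$ and $E=T_xL$. Let $A$ act by $m$ on $\nu_m$ and by $0$ on $T_xF$, so that $d\psi_t=e^{-2\pi itA}$. The linearized operator is
$$\partial_s+i\partial_t-\frac{2\pi\beta}{k}A .$$
Conjugate it by $\exp\big(\frac{2\pi}{k}A\int_0^s\beta\big)$, which is smooth on $D$ and is the identity on $\partial D$. It becomes the standard operator $\delbar$ on maps $\xi:D\to V$ with
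$$\xi(e^{2\pi it})\in e^{-2\pi itA/k}E.$$
Call this boundary value problem $\delbar_A$. Its index is $n-2\,\mathrm{tr}(A)/k$.

If $\xi\in\ker\delbar_A$, then $w^A\xi(w^k)$ is holomorphic in $w\in D$ with boundary values in $E$. It is therefore constant, and its value at $0$ lies in $\ker A$. Hence $\ker\delbar_A$ consists of the constants in $E\cap\ker A=T_xZ$.

Write $A=A'+kA''$, where $A''=\lfloor m/k\rfloor$ on $\nu_m$ and $A''=0$ on $T_xF$. Then $e^{-2\pi iA'/k}=d\phi$ and $\ker A'=T_xY$. The same argument gives $\ker\delbar_{A'}=T_xL_Y$. Since $d\phi$ preserves the real form $E$ of $V$, its eigenvalues are symmetric under complex conjugation. Thus $2\,\mathrm{tr}(A')/k=n-\dim_\C Y$, and $\delbar_{A'}$ has index $\dim_\C Y=\dim L_Y$. It follows that $\delbar_{A'}$ is onto.

Multiplication by $z^{A''}$ embeds the sheaf of local holomorphic solutions of $\delbar_A$ into that of $\delbar_{A'}$. The quotient is supported at $0$, with stalk
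$$\mathcal T=\bigoplus_{m\geq1}\nu_m\otimes\C[z]/(z^{\lfloor m/k\rfloor}).$$
The kernel and cokernel of such a problem are $H^0$ and $H^1$ of its sheaf of solutions (see \cite{KL}). So there is an exact sequence
$$0\to T_xZ\to T_xL_Y\to\mathcal T\to\mathrm{coker}\,\delbar_A\to0 .$$
The map to $\mathcal T$ is the projection to the constant terms
$$\bigoplus_{k\mid m}\nu_m=T_xY/T_xF,$$
and it is onto this subspace by transversality. What remains of $\mathcal T$ is $\lfloor m/k\rfloor$ copies of $\nu_m$ if $k\nmid m$, and $m/k-1$ copies if $k\mid m$. This is $\OO_x$. All the identifications depend continuously on $x$.
\end{proof}

Now perturb the connection and the family $J_z$ slightly, to generic data. Any bubble lowers the Maslov index of the principal component. So by Lemma \ref{minimal} and Gromov compactness there are still no sections with $\mu_v<j_0$, and those with $\mu_v=j_0$ form a closed manifold $\mathcal M$ close to $Z$. By Proposition \ref{obstruction} and the implicit function theorem, $\mathcal M$ is identified with the zero set of a transverse section of $\OO|_Z$ (compare \cite[Section 7.2]{MS}). Hence $\ev_*[\mathcal M]=a_{max}$.

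Discs have positive Maslov index. So there are no pearly trees of total index less than $j_0$, and those of total index $j_0$ have no discs on their leg. The coefficient of $q^{-j_0}$ is therefore the Morse cycle of $\ev:\mathcal M\to L$. This proves the formula.

If $L_Y\neq\emptyset$, Lemma \ref{area} shows that all total indices are congruent to $j_0$ modulo $N_L$. The lower order terms then have Morse degree at least $n+j_0+N_L$. This exceeds $n$ if $|j_0|<N_L$. \qed

\subsection{Proof of Theorem \ref{real}}
We compute both the pearl counts and the classes $\Gamma_j$ using data which respect $\tau$. In both cases the answer will be the number of real sections. A set has \emph{dimension at most $m$} if it is covered by countably many smooth images of manifolds of dimension at most $m$.

Call a compatible $J$ \emph{symmetric} if $\tau^*J=-J$; one obtains such a $J$ from any $\tau$-invariant metric. A $J$-sphere $v$ then has a conjugate $\bar v=\tau\circ v\circ c$. A simple sphere is \emph{real} if it has the same image as its conjugate. In that case $\tau\circ v=v\circ c_v$ for an anti-holomorphic involution $c_v$ of the domain. The fixed points of $c_v$ are the \emph{real points}, and they are mapped to $L$. Unparametrized simple spheres of Chern number $d$ have virtual dimension $n+d-3$ if real, and $2n+2d-6$ otherwise. A real marked point adds $1$, and any other marked point adds $2$.

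A finite collection of marked simple spheres is \emph{admissible} if no two spheres have equal or conjugate images, and no two marked points on one sphere are equal or exchanged by $c_v$. Its evaluation map takes values in a product, with a factor $L$ for each real marked point and a factor $M$ for each other one.

\begin{lem}\label{trans}
Fix countably many smooth maps to these products. For generic symmetric $J$, all admissible collections are regular, real spheres being deformed as real spheres, and their evaluation maps are transverse to the given maps.
\end{lem}

\begin{proof}
By \cite[Sections 2.4, 2.5]{MS}, each sphere $v$ has a non-real injective point $z$, away from the marked points and their conjugates, whose image lies on none of the other spheres or their conjugates. If $v$ is not real, we can also require $v(z)\notin\mathrm{im}\,\bar v$. In both cases $\tau v(z)\neq v(z)$.

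A variation of $J$ supported near $v(z)$ becomes symmetric when its mirror image is added. It affects only the equation for $v$, and only near $z$ and, if $v$ is real, symmetrically near $c_v(z)$. Restrict the universal linearized operator to vector fields which vanish at the marked points. An element of its cokernel must vanish near each of the points $z$, and hence everywhere by unique continuation. So the universal evaluation map is a submersion, and the Sard--Smale theorem applies as in \cite[Sections 3.4, 6.2]{MS}.
\end{proof}

Call a leg or a pearl trajectory \emph{simple} if it is not degenerate and the doubles of its discs are simple spheres with distinct images. For $d\geq1$, let $R_d(x)$ be the set of points of $M$ which lie in $W(x)$ or can be joined to it by a connected union of $J$-spheres of total Chern number at most $d$. Put $R_0(x)=W(x)$.

\begin{lem}\label{dimensions}
Fix $(f,g)$. The following hold for generic symmetric $J$.
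\begin{itemize}
\item[(a)] Simple legs are regular. The tips of all other legs from $x$ of Maslov index $d$, degenerate ones included, form a set of dimension less than $|x|+d$.
\item[(b)] A possibly degenerate pearl trajectory with positive Maslov index and virtual dimension at most $0$ is simple and regular, and has virtual dimension $0$.
\item[(c)] For $d\geq1$, $\dim R_d(x)\leq|x|+2d-1$ and $\dim(R_d(x)\cap L)\leq|x|+d-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take a possibly degenerate leg, and keep only the non-constant discs on the path from $x$ to the tip. Double each of them and pass to the underlying simple sphere. This sphere is real, its Chern number is at most the Maslov index of the disc, and its two marked points are real. If two spheres have the same image, merge them and cut out what lies between. If the two marked points of a sphere coincide, delete it.

We obtain an admissible string of real spheres with the same tip and total Chern number $d'\leq d$. By Lemma \ref{trans}, such strings form manifolds of dimension $|x|+d'$, lowered by at least one for each broken or zero length flow line. Moreover $d'=d$ only if nothing was discarded and every double was simple. This proves the dimension bound. Simple legs are regular because a disc and its double, deformed as a real sphere, have the same linearized problem.

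(b) Argue in the same way. Here $|x|-|y|+d-1\leq0$ and $d\geq2$, so $|x|<|y|$. Hence the reduced string cannot be a Morse trajectory, and it contains at least one sphere. It lies in a manifold of dimension at most $|x|-|y|+d'-1$, and the claim follows.

(c) Given $p\in R_d(x)$, choose a chain of simple spheres $v_1,\dots,v_l$ with marked points $a_i,b_i$ such that
$$v_1(a_1)\in W(x),\qquad v_i(b_i)=v_{i+1}(a_{i+1}),\qquad v_l(b_l)=p.$$
Require the Chern numbers to satisfy $\sum d_i\leq d$, and take $l$ minimal. If $l=0$ then $p\in W(x)$, so assume $l\geq1$. Conjugating an initial part of the chain does not move its starting point, since $W(x)\subset L$. Therefore two spheres with equal or conjugate images would allow us to shorten the chain. So would a sphere with $b_i=a_i$ or $b_i=c_{v_i}(a_i)$. Hence the chain is admissible.

Call the $i$-th joint \emph{real} if $a_i$ is a real point and either $i=1$ or $b_{i-1}$ is a real point. A real joint imposes $n$ conditions, and any other joint imposes $2n$. Put $\epsilon_i=1$ if $b_i$ is real and $\epsilon_i=2$ otherwise. The dimension of the space of chains is $|x|$ plus the following contribution from each sphere:
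$$\begin{array}{ll}
2d_i-2&\text{if $v_i$ is not real,}\\
d_i-2+\epsilon_i&\text{if $v_i$ is real and the $i$-th joint is real,}\\
\text{at most }d_i-1+\epsilon_i-n&\text{if $v_i$ is real and the $i$-th joint is not.}
\end{array}$$
Each contribution is at most $2d_i-1$. This gives the first bound.

Now let $p\in L$. The second bound is trivial if $d>n$, so let $d\leq n$. If all marked points are real, the dimension is $|x|+\sum(d_i-1)\leq|x|+d-1$. If $b_l$ is not real, the condition $p\in L$ lowers the dimension by $n$. In the remaining case, consider the last joint $i$ which is not real. Then $b_i$ is real, so $v_i$ contributes at most $d_i-n\leq2d_i-1-n$. In the last two cases the dimension is at most $|x|+2d-1-n\leq|x|+d-1$.
\end{proof}

Fix pearl data with generic symmetric $J_i$ at the marked points. Extend them to a fibered structure $\JJ$ on $\hat P$ with $\hat\tau^*\JJ=-\JJ$. Perturb the connection over a small open set $U$ in the interior of $D$, and symmetrically over $c(U)$. For real sections, viewed as sections over $D$, these are arbitrary perturbations over $U$. A non-real holomorphic section $u$ differs from $\bar u$ at a dense set of points of $U$, by unique continuation. If a perturbation is supported near the value of $u$ at such a point, its mirror image misses $u$.

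So, as in Lemma \ref{trans} and \cite[Section 8.3]{MS}, a generic $\JJ$ has the following properties. The real sections with $c_v=j$ are regular as sections over $D$, and form a manifold of dimension $n+j$. The non-real ones are regular, and form a manifold of dimension $2n+2j$. Their evaluation maps, to $L^r$ and $M^r$ respectively, are transverse to all products of the maps which occur in Lemma \ref{dimensions}. We fix such a $\JJ$.

\begin{prop}\label{cancel}
For these data $d_Q=d_0$, and $n_j(\x)$ is the number of real sections with $c_v=j$ and $\ev(u)\in W(\x)$. The same counts are obtained from all sufficiently close generic data, symmetric or not.
\end{prop}

\begin{proof}
Consider a possibly degenerate pearly tree of total index $j$, with $|\x|=e$. Let the principal component of its core have index $j'$, and let its legs have indices $d_i$. Then $j'+\sum d_i\leq j$. By Lemma \ref{dimensions}(a), the principal component lies in a set of dimension at most
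$$n+j'+\sum(|x_i|+d_i)-rn\leq0 .$$
The dimension is negative unless the core has no bubbles and all the legs are simple. So the compactified space of trees is a finite set of regular, non-degenerate trees. By Lemma \ref{dimensions}(b), the same holds for pearl trajectories of virtual dimension $0$. Gromov compactness and the implicit function theorem now show that these counts do not change under small perturbations of the data. In particular they compute the operations of Section \ref{pearls}.

If a trajectory or a tree contains a disc $v$, replace the first one (on the first leg which has one) by $z\mapsto\tau v(\bar z)$. This preserves $v(\pm1)$ and the Maslov index, so it defines an involution of the moduli space. The involution is free, because the two halves of a simple sphere are not reparametrizations of each other. Hence only configurations without discs contribute modulo $2$.
\end{proof}

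\begin{prop}\label{localization}
The class $\Gamma_j$ lies in $\CC^e(M^r)$. For every Morse cycle $\xi$ of degree $e$ on $L^r$,
$$\la\kappa(\Gamma_j),[\xi]\ra=\sum_{\x\in\xi}n_j(\x).$$
\end{prop}

\begin{proof}
We may assume $e\geq0$. Write $\Gamma_j|_{L^r}=\sum_iy_ih^{2e-i}$ with $y_i\in H^i(L^r)$. Fix $0\leq i\leq e$ and put $\ell=2e-i$. Choose a generic family $\JJ_\theta$, $\theta\in S^\ell$, close to the constant family $\JJ$.

For $|\x|=i$, let $m(\x)\in\Z_2$ be the number of classes $[\theta,u]$ with $c_v(u)=j$ and $\ev(u)\in W(\x)$. This is the number of intersections of our pseudocycle with $\R P^\ell\times W(\x)\subset S^\ell\times_GM^r$. The unstable manifolds of a Morse cycle $\xi$ represent its homology class \cite{Sc}, so
$$\la y_i,[\xi]\ra=\sum_{\x\in\xi}m(\x).$$
We must show that $m(\x)=0$ if $i<e$, and that $m(\x)=n_j(\x)$ if $i=e$.

\emph{Step 1: compactness.} Let $\mathcal Z$ be the compact space of stable $\JJ$-holomorphic sections with $c_v=j$ whose marked points are mapped to the closure of $W(\x)$. For an element of $\mathcal Z$, the marked points are mapped to some $W(\x')$, with $\x'=\x$ or $|\x'|<i$. Its principal component $u$, of Chern number $j'$, satisfies $u(z_a)\in R_{d_a}(x'_a)$ with $j'+\sum d_a\leq j$.

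Apply Lemma \ref{dimensions}(c). If $u$ is real, it lies in a set of dimension at most
$$n+j'+\sum_a\dim\big(R_{d_a}(x_a')\cap L\big)-rn\ \leq\ i-e.$$
If $u$ is not real, it lies in a set of dimension at most
$$2n+2j'+\sum_a\dim R_{d_a}(x_a')-2rn\ \leq\ i-2e.$$
Both inequalities are strict if there is a bubble or if $\x'\neq\x$.

So for $i<e$ the space $\mathcal Z$ is empty, and $m(\x)=0$ by Gromov compactness. For $i=e$, it consists of smooth sections with $\ev(u)\in W(\x)$. The real ones are the finitely many sections counted in Proposition \ref{cancel}. Non-real ones occur only if $e=0$, and are then regular. In particular $\mathcal Z$ is countable. All solutions for the family $\JJ_\theta$ lie near $\mathcal Z$.

\emph{Step 2: the contribution of a real section.} Let $i=e$, so that $\ell=e$. On the Banach manifold of sections with $\ev(u)\in W(\x)$, the operator $\delbar_\JJ$ is $G$-equivariant and Fredholm of index $-e$. At a real $u\in\mathcal Z$, the invariant part of its linearization is an isomorphism. So $G$ acts by $-1$ on the kernel $E_0$ and on the cokernel $E_1$, and $\dim E_1=\dim E_0+e$. We do not need $E_0$ to vanish.

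Equivariant finite dimensional reduction identifies $\mathcal Z$ near $u$ with the zero set of an odd map $\varphi:B\to E_1$, where $B\subset E_0$ is a small ball. Since $\mathcal Z$ is countable, we can choose $B$ so that $\varphi$ has no zeros on $\partial B$. The solutions near $u$ for the family $\JJ_\theta$ are the zeros of a nearby transverse section of the bundle over $S^e\times_GB$ with fibre $E_1$. Their number modulo $2$ is the value on the fundamental class of $S^e\times_G(B,\partial B)$ of
$$\varphi^*\mathrm{Th}(E_1)\in H_G^{\dim E_1}(B,\partial B)=\Z_2\cdot h^e\,\mathrm{Th}(E_0),$$
where $\mathrm{Th}$ denotes the equivariant Thom class. This class is not zero, because its restriction to the fixed point $0\in B$ is $h^{\dim E_1}$. It therefore equals $h^e\,\mathrm{Th}(E_0)$, and its value is $\la h^e,[\R P^e]\ra=1$.

\emph{Step 3.} Outside these invariant neighbourhoods, $\mathcal Z$ is empty if $e>0$. If $e=0$, it consists there of finitely many conjugate pairs of regular sections, which contribute $0$. Hence $m(\x)=n_j(\x)$.
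\end{proof}

We can now finish the proof. By Proposition \ref{cancel}, generic symmetric pearl data give an isomorphism $QH(L;\Lambda_L)\cong H_*(L)\otimes\Lambda_L$. By Proposition \ref{localization}, under these isomorphisms the operation with $r$ marked points is the correspondence
$$\sum_j\kappa(\Gamma_j)\,q^{-j}\in H^*(L^r)\otimes\Lambda_L,$$
which does not depend on the data. For $r=2$ the operation is the identity when the input and the output use the same pearl complex. So it is always the identity, and the isomorphism is canonical.

The case $r=1$ is (i). Pushing $\Gamma_j\cup a$ forward to a point and applying Lemma \ref{push} gives (ii). The case $r=3$, with Lemma \ref{push}, gives (iii). \qed

\subsection{Proof of Theorem \ref{hofer}}
Let $\gamma'$ be homotopic to $\gamma$ with fixed endpoints. Let $H'$ generate it, and put $L_t=\gamma'_t(L)$. Given $\epsilon>0$, choose $H$ equal to $H'$ on each $L_t$, with $\max_MH_t\leq\max_{L_t}H'_t+\epsilon$. Then $c(H)=c(H')$.

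For the connection defined by $H$ there is a holomorphic section with $\mu_v\leq2w_{max}/k$. Otherwise, by Gromov compactness, there would be none for nearby generic data, and $a_{max}$ would not survive. Applying \eqref{energy} to this section and letting $\epsilon\to0$ gives
$$\frac{2\lambda w_{max}}k+c(H')\geq-\int_0^1\max_{L_t}H'_t\,dt.$$
The reversed path $\gamma'_{1-t}\gamma_1'^{-1}$ is homotopic to $\psi_{-t/k}$, and is generated by $-H'_{1-t}$. Reflecting a section changes the signs of both $\A$ and $\mu_v$, so the constant of the reversed path is $-c(H')$. Let $w_{min}$ be the sum of the weights of $\psi$ at $F_{min}$. Since $a_{min}$ survives,
$$-\frac{2\lambda w_{min}}k-c(H')\geq\int_0^1\min_{L_t}H'_t\,dt.$$
Adding the two inequalities gives $\len(\gamma')\geq2\lambda(w_{min}-w_{max})/k$.

The sphere swept out by an arc from $F_{min}$ to $F_{max}$ has area $\max K-\min K$ and Chern number $w_{min}-w_{max}$ \cite[Lemma 2.2]{MT}. By monotonicity, therefore,
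$$\len(\gamma')\geq(\max K-\min K)/k\geq\len(\gamma).$$
Taking $\gamma'=\gamma$ gives the value of $\len(\gamma)$.

In case (a), $a_{max}$ and $a_{min}$ are the class of a point by Remark \ref{clean}. They survive because $0<N_L-1$.

In case (b), $L$ is wide by Theorem \ref{real}. By Duistermaat's theorem \cite{Du}, the functions $\pm K|_L$ are $\Z_2$-perfect Morse--Bott functions with the same extreme values as $\pm K$. So $a_{max}=[L\cap F_{max}]$ and $a_{min}=[L\cap F_{min}]$ are non-zero, and they survive. \qed

\section{Application to conjugation manifolds, and examples}

\subsection{Proof of Corollary \ref{conjugation}}
By definition \cite{HHP}, a conjugation space has no odd cohomology and carries an additive section $\sigma:H^{2*}(M)\to H_G^{2*}(M)$ of $\rho$ such that, for $b\in H^{2m}(M)$,
$$\sigma(b)|_L=\kappa_0(b)h^m+\text{lower powers of }h.$$
The set $L$ is connected because $\kappa_0$ is an isomorphism. Doubling discs shows that it is monotone with $N_L\geq2$.

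By the Leray--Hirsch theorem, a class of $H_G^{2m}(M)$ has the form $\sum_{i\geq0}\sigma(b_i)h^{2i}$ with $b_i\in H^{2m-2i}(M)$. If $i$ is the largest index with $b_i\neq0$, its restriction to $L$ has top term $\kappa_0(b_i)h^{m+i}\neq0$. Hence $\CC^m(M)=\sigma(H^{2m}(M))$. So $\rho$ is bijective on $\CC^*(M)$, and $\kappa=\kappa_0\circ\rho$. The corollary now follows from parts (i) and (iii) of Theorem \ref{real}. \qed

\begin{ex}
The corollary applies to all complex Grassmannians, and to the monotone complete flag manifolds of all compact semisimple groups. In particular, the structure constants of the quantum homology of a real Grassmannian, in the basis of real Schubert classes, are the quantum Littlewood--Richardson coefficients modulo $2$.
\end{ex}

\subsection{Actions which are not semifree}

\begin{ex}
Let $L=\R P^n\subset\C P^n$ and $k=2$. Let $\psi_t=\mathrm{diag}(1,e^{-2\pi im_1t},\dots,e^{-2\pi im_nt})$ with all $m_i\geq0$, and put $|m|=\sum m_i$. Then $Y$ is spanned by the coordinates of even weight, and each $\nu_m$ is a sum of hyperplane bundles. So $\iota^F_!c_{top}(\OO)$ is the hyperplane class to the power $\sum\lfloor m_i/2\rfloor$.

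Let $x$ generate $H^1(L)$. The hyperplane class restricts to $x^2$, and $\iota^L_!$ contributes one factor $x$ for each odd $m_i$. Thus $a_{max}=x^{|m|}$, which is non-zero for $|m|\leq n$. Corollary \ref{conjugation} gives the complete answer: $S_L(\gamma)$ is the $|m|$-th quantum power of $x\otimes q$.
\end{ex}

\begin{ex}
Let $L\subset\C P^n$ be the Clifford torus and $k=n+1$. The cyclic permutation of the coordinates preserves $L$. Its eigenvalues are $e^{-2\pi im/k}$ for $0\leq m\leq n$, and its eigenlines are points of $L$. Let $\psi_t$ act on the $m$-th eigenline by $e^{-2\pi imt}$, so that $\psi_{1/k}$ is the permutation. The weights at the maximum are $-1,\dots,-n$, and Theorem \ref{leading} gives
$$S_L(\gamma)=[pt]\otimes q^n+\text{lower order terms}.$$
By Theorem \ref{hofer}(a), this loop of Clifford tori minimizes the Lagrangian Hofer length.
\end{ex}

\subsection{Proof of Proposition \ref{counter}}
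Let $V$ be the space of complex $4\times4$ matrices, and let $L\subset\mathbb P(V)=\C P^{15}$ be the image of $U(4)$. This is a monotone Lagrangian with $N_L=8$, and it is wide over $\Z_2$ \cite[Theorem 25]{Ir}.

Using $2\times2$ blocks, write $V=V_+\oplus V_-$, where $V_+$ consists of the block diagonal matrices and $V_-$ of the block off-diagonal ones. Both have dimension $8$. Let $\psi_t$ act by $1$ on $V_+$ and by $e^{-2\pi it}$ on $V_-$. This action is semifree, with $F_{max}=\mathbb P(V_+)$ and $F_{min}=\mathbb P(V_-)$. Its half turn $\gamma$ ends at the map $X\mapsto gXg$ with $g=\mathrm{diag}(1,1,-1,-1)$, which preserves $L$. Both $V_+$ and $V_-$ contain unitary matrices. So (A2) holds at both extrema, by Remark \ref{clean}.

The path $\gamma$ lifts to the path $1\oplus e^{-\pi it}$ in $U(V)$, whose determinant is $e^{-8\pi it}$. Now let $\delta_t(X)=g_tXg_t'$, where
$$g_t=\mathrm{diag}(1,1,e^{-\pi it},e^{-\pi it}),\qquad g_t'=\mathrm{diag}(1,1,e^{\pi it},e^{-\pi it}).$$
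This path in $U(V)$ has the same endpoints as the lift of $\gamma$. Its determinant is $(\det g_t\,\det g'_t)^4=e^{-8\pi it}$. Since $SU(16)$ is simply connected, $\gamma$ and $\delta$ are homotopic with fixed endpoints.

Every $\delta_t$ preserves $L$. Hence $\len(\delta)=0$, whereas $\len(\gamma)=(\max K-\min K)/2>0$. Moreover the pair $(P_\delta,N)$ is that of the constant path, so $S_L(\gamma)=S_L(\delta)=[L]$. Thus the term $a_{max}\otimes q^8$ does not survive. Since $L$ is wide, $a_{max}=0$. \qed

\begin{thebibliography}{99}

\bibitem{AS} M.~Akveld and D.~Salamon, \emph{Loops of Lagrangian submanifolds and pseudoholomorphic discs}, Geom. Funct. Anal. 11 (2001).

\bibitem{BSWX} S.~Bai, E.~Shelukhin, Y.~Wang and G.~Xu, \emph{A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem{BW} O.~Benoist and O.~Wittenberg, \emph{On the integral Hodge conjecture for real varieties, I}, Invent. Math. 222 (2020).

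\bibitem{BC1} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem{BC2} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem{BH} A.~Borel and A.~Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France 89 (1961).

\bibitem{CC} F.~Charette and O.~Cornea, \emph{Categorification of Seidel's representation}, arXiv:1307.7235.

\bibitem{Du} J.~J.~Duistermaat, \emph{Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Antisymplectic involution and Floer cohomology}, Geom. Topol. 21 (2017); and Chapter 8 of the preprint version of \emph{Lagrangian intersection Floer theory}.

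\bibitem{vH} J.~van Hamel, \emph{Geometric cohomology frames on Hausmann--Holm--Puppe conjugation spaces}, arXiv:math/0509498.

\bibitem{Ha} L.~Haug, \emph{On the quantum homology of real Lagrangians in Fano toric manifolds}, arXiv:1108.5605.

\bibitem{HHP} J.-C.~Hausmann, T.~Holm and V.~Puppe, \emph{Conjugation spaces}, Algebr. Geom. Topol. 5 (2005), 923--964.

\bibitem{HL} S.~Hu and F.~Lalonde, \emph{A relative Seidel morphism and the Albers map}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{HLL} S.~Hu, F.~Lalonde and R.~Leclercq, \emph{Homological Lagrangian monodromy}, Geom. Topol. 15 (2011), 1617--1650.

\bibitem{Hy} C.~Hyvrier, \emph{Lagrangian circle actions}, arXiv:1307.8196; Algebr. Geom. Topol. 16 (2016), 1309--1342.

\bibitem{Ir} H.~Iriyeh, \emph{Symplectic topology of Lagrangian submanifolds of $\C P^n$ with intermediate minimal Maslov numbers}, arXiv:1401.0777.

\bibitem{KL} S.~Katz and C.-C.~M.~Liu, \emph{Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001).

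\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MT} D.~McDuff and S.~Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006); arXiv:math/0404338.

\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks, III: Arnold--Givental conjecture}, The Floer memorial volume, Birkh\"auser, 1995.

\bibitem{Sc} M.~Schwarz, \emph{Equivalences for Morse homology}, Contemp. Math. 246 (1999).

\end{thebibliography}

\end{document}
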